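\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\title{Reinforcement with Fading Memories at Every Update Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

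\begin{abstract}
In the fading-memory model of Xu and Yun, an agent revises her action at rate $\beta$, forgets each reward at rate $\mu$, and favors actions in proportion to the rewards she recalls, subject to an exploration floor $\alpha$. Her steady-state behavior as $\mu\to0$ was known for $\beta\gg\mu$ and for $\beta\ll\mu$, with $\alpha$ of order $1/\mu$. We determine it uniformly over all $\beta>0$ and $\alpha\ge1$, which settles the open case $\beta=\Theta(\mu)$.

When $\alpha\ll1/\mu$, one formula covers every update rate: an action with reward rate $\lambda_k$ is used with probability asymptotically proportional to $\lambda_k^{1+\beta/\mu}$. If the agent raises her weights to a power $\eta\ge1$, the exponent becomes $\eta+\beta/\mu$. We also prove that the two formulas of Xu and Yun hold for every reward lifespan distribution with finite mean, and that this insensitivity fails when $\beta=\Theta(\mu)$.
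\end{abstract}

\section{Introduction}

How often must a forgetful agent reconsider her choice in order to find the best one? \citet{XY} studied this question in the following model. Action $k$ yields rewards at rate $\lambda_k$ while it is in use, and each reward is forgotten at rate $\mu$. At rate $\beta$ the agent draws a new action, giving action $k$ the weight $\max\{Q_k,\alpha\}$, where $Q_k$ counts the rewards from $k$ that she still recalls.

For $\mu\to0$ and $\alpha$ a small multiple of $1/\mu$, they found two behaviors. In the \emph{memory-abundant} regime, $\beta\gg\mu$, the best action takes nearly all of the agent's time. In the \emph{memory-deficient} regime, $\beta\ll\mu$, her time is divided roughly in proportion to the reward rates. The passage from one to the other occurs in the \emph{critical} regime, $\beta=\Theta(\mu)$. They left this regime open, because neither the rewards nor the choices become Markovian on their own there.

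\paragraph{Preview of main results.}
We find the limiting steady state for all update rates. When exploration is small compared with the size of the memory, it is
\[
\pb(\text{action }k\text{ is in use})=\frac{\lambda_k^{1+\beta/\mu}}{\sum_i\lambda_i^{1+\beta/\mu}}+o(1),
\]
uniformly in $\beta$. When $\alpha$ is of order $1/\mu$, the critical limit is the mean of the invariant law of an explicit chain on the simplex, and for two actions it is a ratio of two integrals. We also address the two extensions that Xu and Yun explored without a limit theorem in the memory-abundant regime: polynomial choice rules and non-exponential lifespans.

\subsection{The Model}

There are $K\ge2$ actions, with reward rates $\lambda_1>\lambda_2\ge\dots\ge\lambda_K>0$. Let $C(t)$ be the action in use at time $t$. While $C(t)=k$, rewards of type $k$ arrive as a Poisson process of rate $\lambda_k$. Each is recalled for an independent lifespan with mean $1/\mu$, and $Q_k(t)$ is the number of recallable rewards of type $k$. Lifespans are exponential unless we say otherwise.

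Update points form an independent Poisson process of rate $\beta$. At each of them the agent selects action $k$ with probability $p^\alpha_k(Q)$, where
\begin{equation}\label{eq:rule}
p^a_k(q)=\frac{(q_k\vee a)^\eta}{\sum_i(q_i\vee a)^\eta}.
\end{equation}
Here $\eta>0$ is fixed. The case $\eta=1$ is the \emph{reward matching} rule. We also use \eqref{eq:rule} with $a=0$ when $q\ne0$.

\subsection{Performance Metrics and Scaling Regime}

We fix the reward rates, put $\mu=1/m$, and let $m\to\infty$. The $m$th system has parameters $\alpha_m$ and $\beta_m$, and we set
\[
a_m=\alpha_m/m,\qquad b_m=m\beta_m=\beta_m/\mu .
\]
The quantity of interest is the steady-state probability $c^m_k$ that action $k$ is in use. A \emph{general lifespan} is $m$ times a positive random variable with mean one, whose tail function $\bar F$ does not depend on $m$.

\subsection{Notation}

We write $\Delta$ for the probability simplex in $\R^K$, $e_k$ for its vertices, $\|\cdot\|$ for the $L_1$ norm, and $\lambda x$ for the vector $(\lambda_kx_k)_k$. For $q\in\R_+^K$, the symbol $s$ stands for $\sum_{j\ge2}q_j$. The letters $A$ and $\gamma$ denote positive constants that do not depend on $m$ and may change from line to line. Estimates are asserted for all large $m$.

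\section{Main Results}

The first theorem covers every exploration parameter from one unit of reward up to $o(m)$.

\begin{theorem}[Power Law]\label{thm:power}
Suppose that $1\le\alpha_m\ll m$. If $\eta\ge1$, then for every $k$,
\begin{equation}\label{eq:power}
\lim_{m\to\infty}\ \sup_{\beta>0}\ \left|c^m_k-\frac{\lambda_k^{\eta+m\beta}}{\sum_i\lambda_i^{\eta+m\beta}}\right|=0 .
\end{equation}
If $0<\eta<1$, then \eqref{eq:power} holds with the supremum restricted to $m\beta\le B$, for any finite $B$. Without this restriction it fails for some sequences $\alpha_m$.
\end{theorem}

The second theorem concerns the scaling $\alpha_m=\Theta(m)$ used by Xu and Yun.

\begin{definition}[Limit Chain]
Fix $a\ge0$ and $0\le b<\infty$. From $x\in\Delta$, the \emph{limit chain} chooses $k$ with probability $p^a_k(\lambda x)$ and moves to $Ux+(1-U)e_k$. Here $U$ is drawn independently at each step, with $\pb(U\le u)=u^b$ for $0<u\le1$. In particular, $U=0$ if $b=0$.
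\end{definition}

\begin{theorem}[Steady-State Choice Probabilities]\label{thm:pos}
Suppose that $a_m\to a\in(0,\infty)$ and $b_m\to b\in[0,\infty]$, with $\eta\le1$ if $b=\infty$. Then $c^m$ converges to a vector $c(a,b)$, given as follows.
\begin{enumerate}
\item \emph{(Critical regime)} If $0<b<\infty$, the limit chain has a unique invariant law, and $c(a,b)$ is its mean. If moreover $K=2$ or $a\ge\lambda_2$, put $\bar p(y)=p^a_1(\lambda_1y,\lambda_2(1-y),0,\dots,0)$. Then
\begin{equation}\label{eq:density}
c_1=\frac{\int_0^1yf(y)\,dy}{\int_0^1f(y)\,dy},\qquad
f(y)=\frac1{y(1-y)}\exp\left(b\int_{1/2}^y\frac{\bar p(v)-v}{v(1-v)}\,dv\right),
\end{equation}
and $c_k=(1-c_1)/(K-1)$ for $k\ge2$.
\item \emph{(Memory-abundant regime)} If $b=\infty$, then $c(a,\infty)$ is the unique solution in $\Delta$ of $x=p^a(\lambda x)$. For $\eta=1$, this means that $c_k=\min\{a/\lambda_1,1/K\}$ for $k\ge2$.
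\item \emph{(Memory-deficient regime)} If $b=0$, then $c_k$ is proportional to $(\lambda_k\vee a)^\eta+(K-1)a^\eta$.
\end{enumerate}
Items 2 and 3 hold for general lifespans.
\end{theorem}

For $\eta=1$ and exponential lifespans, Items 2 and 3 are Theorem 2.1 of \citet{XY}. Together, the two theorems describe the reward matching rule over its whole parameter range. For $\eta=1$, set $c_k(0,b)=\lambda_k^{1+b}/\sum_i\lambda_i^{1+b}$ and $c(0,\infty)=e_1$.

\begin{corollary}[All Parameters]\label{cor:all}
Let $\eta=1$. The function $c$ is continuous on $[0,\infty)\times[0,\infty]$, and
\[
\lim_{m\to\infty}\ \sup_{\alpha\ge1,\ \beta>0}\ \big\|c^m-c(\alpha/m,\,m\beta)\big\|=0 .
\]
\end{corollary}

In steady state $\E(Q_k)/m=\lambda_kc^m_k$ exactly (Lemma \ref{lem:conc}). Hence each of these results also gives the limit of the expected recallable rewards.

\subsection{Implications of the Theorems}

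\paragraph{From proportional allocation to winner-takes-all.}
In the limit \eqref{eq:power}, each additional update per memory span multiplies the odds of action $1$ against action $k$ by $\lambda_1/\lambda_k$. For $\eta=1$ and reward rates $(8,6,4,2)$, the formula gives the best action the shares $0.40$, $0.53$, $0.72$ and $0.95$ at $\beta/\mu=0,1,3$ and $9$. In general, the share lost to inferior actions is at most $\delta$ once
\[
\eta+\frac\beta\mu\ \ge\ \frac{\log((K-1)/\delta)}{\log(\lambda_1/\lambda_2)} .
\]
So near optimality requires only that $\beta$ be a large enough constant multiple of $\mu$.

\paragraph{Sharper choices and faster updates are substitutes.}
The limit depends on $\eta$ and $\beta/\mu$ only through their sum. It has the functional form of the generalized matching law of \citet{Baum}, with an exponent supplied by the model.

\paragraph{Selection among stable states.}
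For $\eta>1$, the fluid model can have stable states in which an inferior action dominates \citep[Section 8.1]{XY}. Theorem \ref{thm:power} shows that, when $1\le\alpha_m\ll m$ and $\beta_m\gg1/m$, the steady state gives these states vanishing weight.

\section{Related Literature}

The model and the two extreme regimes are due to \citet{XY}, whose arXiv numbering we use. They also computed the fluid invariant state for $\eta<1$, noted that their memory-deficient analysis extends to other weight functions, and observed in simulations that the lifespan distribution has little effect. We know of no later treatment of the critical regime. The choice rule goes back to \citet{Luce}. Its behavior under perfect memory is analyzed by \citet{Beggs}, and a short-memory model with a different reward structure by \citet{Per}.

The limit chain is a version, with place-dependent probabilities, of a chain of \citet{DF}. Uniqueness of the invariant law for such systems is classical \citep{BDEG}, and the case $b=1$ on the simplex is studied by \citet{PT}. The one-dimensional density in \eqref{eq:density} is known \citep{MB,FGR}. Our contribution in Item 1 of Theorem \ref{thm:pos} is to identify this chain as the limit of the fading-memory model.

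The reduction of a process with rare exploration to a chain on its pure states appears in \citet{FI} for imitation dynamics and in \citet{Cha} for learning automata. Absorption probabilities of linear learning models were studied by \citet{Norman}. In population genetics, reversibility of the reduced chain leads to stationary laws that are powers of fitness \citep{SH}. Section \ref{sec:crit} follows this pattern, with memory size and exploration varying together. Such reductions do not cover $b_m\to\infty$. There we use an exact identity, and a coupling placed within the entrance and exit scheme of \citet{FW}.

\section{Proof Overview}\label{sec:over}

From now on time is measured in units of $m$. Lifespans then have mean one, type $k$ rewards arrive at rate $m\lambda_k$ when $C=k$, and updates occur at rate $b_m$. We write $q(t)=Q(t)/m$ and $\epsilon=a_m^\eta$.

We build the system from independent Poisson processes on $\R$. For each $k$, a process $\Pi_k$ of rate $m\lambda_k$ lists potential rewards, marked with their lifespans. A potential reward is collected if $C=k$ when it arrives. Each update point carries a uniform mark that determines the new choice, with action $1$ chosen when the mark is at most $p_1^{a_m}(q)$.

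By ergodicity, there are update points arbitrarily far in the past and in the future at which no potential reward is alive. At such a point the new choice does not depend on the past. This gives, for general lifespans, an adapted stationary version of the system with which every other version eventually agrees. We use this version unless an initial state is specified, and an omitted time argument means time $0$.

Our main device is the \emph{weighted occupation vector} $X(t)\in\Delta$, defined by
\[
X_k(t)=\int_0^\infty\bar F(v)\,\ind(C(t-v)=k)\,dv .
\]
The process
\begin{equation}\label{eq:mart}
\ind(C(t)=k)-b_m\int_0^t\big[p^{a_m}_k(q(v))-\ind(C(v)=k)\big]dv
\end{equation}
is a martingale whose predictable quadratic variation grows at rate at most $b_m$. Stationarity therefore gives
\begin{equation}\label{eq:ck}
c^m_k=\E X_k=\E\,p^{a_m}_k(q).
\end{equation}
The next two lemmas hold for every update rate. They are proved in Appendix \ref{app}.

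\begin{lemma}\label{lem:conc}
For general lifespans, the following hold.
\begin{enumerate}
\item $\E q_k=\lambda_kc^m_k$.
\item For each $\delta>0$ there is $\gamma>0$ with $\pb(\|q-\lambda X\|>\delta)\le2Ke^{-\gamma m}$. In particular, $q$ lies in $\cH=\{\lambda_K/2\le\|q\|\le2\lambda_1\}$ except with probability $Ae^{-\gamma m}$.
\item The variable $Z=m\,(s-2\lambda_2(1-X_1))^+$ satisfies $\pb(Z>z)\le e^{-z}$ for $z\ge0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:WF}
Let lifespans be exponential and put $Y=X_1$. For every $\psi\in C^1[0,1]$,
\begin{equation}\label{eq:WF}
\E\Big[Y(1-Y)\psi'(Y)+b_m\big(p_1^{a_m}(q)-Y\big)\psi(Y)\Big]=0 .
\end{equation}
\end{lemma}

Equation \eqref{eq:WF} has the form of the stationarity equation of a Wright--Fisher diffusion, but it is exact for finite $m$. The rest of the proof is organized by regime.
\begin{enumerate}
\item In the critical regime (Section \ref{sec:crit}), the state at the update points follows the limit chain. When $a_m\to0$, the choices form long runs. The agent leaves a long run of $i$ for $j$ at a rate proportional to $\lambda_i^{-\eta}$, and then stays with $j$ with a probability $\phi_{ij}$ that makes $\lambda_i^b\phi_{ij}$ symmetric. These two factors produce the exponent $\eta+b$.
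\item In the memory-abundant regime (Section \ref{sec:abund}) with $a_m\to0$, we show that $c^m_1\to1$. We use \eqref{eq:WF} when $b_m\ll m$, and a coupling otherwise. For $a>0$ we show instead that a delay equation has only one solution on $\R$.
\item The memory-deficient regime (Section \ref{sec:def}) follows quickly from Lemma \ref{lem:conc}.
\end{enumerate}

\section{The Critical Regime}\label{sec:crit}

In this section $b_m\to b\in[0,\infty)$. Let $q[n]$ be the scaled rewards at the $n$th update point and $C[n]$ the choice made there. Let $U_n=e^{-t_n}$, where $t_n$ is the time until the next update point. We take the stationary version of this sequence, indexed by $n\in\mathbb Z$. Poisson arrivals see time averages \citep{Wolff}, so $(q,X)$ has its stationary law at an update point, and $\pb(C[0]=k)=c^m_k$.

Let $\cF_n$ be generated by $(q[l],C[l],U_{l-1})_{l\le n}$. Then $U_n$ is independent of $\cF_n$, and $\pb(U_n\le u)=u^{b_m}$. Given $\cF_n$ and $U_n$,
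\begin{equation}\label{eq:step}
mq_k[n+1]\ \sim\ \mathrm{Bin}(mq_k[n],U_n)+\ind(C[n]=k)\,\mathrm{Poi}\big(m\lambda_k(1-U_n)\big),
\end{equation}
with all terms independent. Thus $q[n+1]$ has conditional mean $U_nq[n]+(1-U_n)\lambda e_{C[n]}$, and its coordinates have conditional variance $O((1+\|q[n]\|)/m)$.

\subsection{Convergence to the Limit Chain}

\begin{proposition}\label{prop:critpos}
Item 1 of Theorem \ref{thm:pos} holds.
\end{proposition}

\begin{proof}
We begin with uniqueness. Condition on the variables $U_0,U_1,\dots$ that drive the limit chain. Two copies that start at $x$ and $x'$ and make the same first $n$ choices end within distance $2U_0\cdots U_{n-1}$ of each other. These distances are almost surely summable, and $x\mapsto\log p^a_k(\lambda x)$ is Lipschitz because $a>0$. So the likelihood ratio of the two choice sequences is bounded above and below, and their conditional laws are equivalent.

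It follows that if the time averages of a continuous function converge almost surely to a constant from $x$, they converge to the same constant from $x'$. By Birkhoff's theorem there is at most one ergodic invariant law, and hence at most one invariant law.

By Lemma \ref{lem:conc}, any subsequential limit $\nu$ of the law of $X$ makes $q$ converge in law to $\lambda x$ with $x\sim\nu$. For bounded Lipschitz $g$, Eq.~\eqref{eq:step} shows that $\E(g(q[1])\mid q[0]=q)$ converges, uniformly on compact sets, to the continuous function
\[
\sum_kp^a_k(q)\,\E\,g\big(Uq+(1-U)\lambda_ke_k\big).
\]
Hence $\nu$ is invariant for the limit chain. By \eqref{eq:ck}, $c^m$ converges to its mean.

If $K=2$ or $a\ge\lambda_2$, then $p_1^a(\lambda x)=\bar p(x_1)$ on $\Delta$, and the other $p^a_k$ are equal to one another. Letting $m\to\infty$ in \eqref{eq:WF}, the law $\nu_1$ of $x_1$ satisfies
\[
\int\big[y(1-y)\psi'(y)+b(\bar p(y)-y)\psi(y)\big]\nu_1(dy)=0 .
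\]
On $(0,1)$ this is a first-order linear equation, in the sense of distributions, for $y(1-y)\nu_1(dy)$. So $\nu_1$ has a density proportional to $f$ there. Since $\bar p(0)>0$ and $\bar p(1)<1$, the function $f$ is integrable and $y(1-y)f(y)$ vanishes at both endpoints. Integration by parts leaves
\[
\nu_1\{0\}\,\bar p(0)\,\psi(0)=\nu_1\{1\}\,(1-\bar p(1))\,\psi(1)\quad\text{for all }\psi .
\]
Thus there are no atoms, and \eqref{eq:density} follows.
\end{proof}

\subsection{Fixation Probabilities}

Put $\zeta=\min\{\eta,1\}$ and $B=\sup_mb_m$. Then $\theta=B/(1+B)<1$ is an upper bound for $\E U_n$. The following estimate, proved in Appendix \ref{app}, says that a run of equal choices becomes harder to break as it grows.

\begin{lemma}\label{lem:run}
For $\cE\in\cF_0$ and $0<u\le1$, let $\cE_u=\cE\cap\{U_0\le u\}$. For all $n\ge1$,
\[
\pb\big(\cE_u,\ C[0]=\dots=C[n-1]\ne C[n]\big)\le A\,\pb(\cE_u)\big(\epsilon+(u\theta^{n-1})^\zeta\big)+Ae^{-\gamma m},
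\]
where $A$ and $\gamma$ do not depend on $\cE$, $u$ or $n$. For the limit chain with $a=0$, the bound holds without the terms $\epsilon$ and $Ae^{-\gamma m}$.
\end{lemma}

Fix $u_*\in(0,1)$ such that $A\sum_{n\ge1}(u_*\theta^{n-1})^\zeta\le1/4$, with $A$ as in the lemma.

\begin{lemma}\label{lem:fix}
Start the limit chain with $a=0$ at $e_i$, and force its first choice to be $j\ne i$. Almost surely its choices are eventually constant, and equal to $i$ or $j$. The probability $\phi_{ij}$ that they end at $j$ is positive, and
\[
\lambda_i^b\phi_{ij}=\lambda_j^b\phi_{ji}.
\]
\end{lemma}

\begin{proof}
The other coordinates stay at zero, so only $i$ and $j$ are chosen. By Lemma \ref{lem:run}, each choice is final with conditional probability at least $\frac34u_*^b$. L\'evy's zero--one law gives the first claim. If $b=0$, then $\phi_{ij}=1$, so assume $b>0$.

Define
\begin{equation}\label{eq:w}
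w(y)=\big((\lambda_jy)^\eta+(\lambda_i(1-y))^\eta\big)^{1/\eta},\qquad
p_*(y)=\Big(\frac{\lambda_jy}{w(y)}\Big)^\eta,\qquad\text{so that}\quad
\frac{w'}{w}=\frac{p_*-y}{y(1-y)} .
\end{equation}
The $j$th coordinate of the chain is the value, at the update points, of a continuous-time process $y(t)$ with $\dot y=I-y$. Here $I\in\{0,1\}$ is resampled at rate $b$ and set to $1$ with probability $p_*(y)$. Let
\[
f_0(y)=b\int_0^y\frac{p_*(v)}{v}\,w(v)^{-b}\,dv,\qquad f_1=f_0+w^{-b}.
\]
These functions are continuous on $[0,1]$ and smooth inside. By \eqref{eq:w},
\[
yf_0'=bp_*(f_1-f_0),\qquad(1-y)f_1'=b(1-p_*)(f_1-f_0).
\]
Hence $f_{I(t)}(y(t))$ is a bounded martingale. It converges to $f_1(1)$ if the choices end at $j$, and to $f_0(0)=0$ otherwise.

Starting from $(y,I)=(0,1)$ gives $\phi_{ij}f_1(1)=f_1(0)=\lambda_i^{-b}$. Starting from $(1,0)$ gives $(1-\phi_{ji})f_1(1)=f_0(1)=f_1(1)-\lambda_j^{-b}$. So $\lambda_i^b\phi_{ij}$ and $\lambda_j^b\phi_{ji}$ both equal $1/f_1(1)$.
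\end{proof}

\subsection{The Power Law}

\begin{proposition}\label{prop:critzero}
If $1\le\alpha_m\ll m$ and $b_m\to b<\infty$, then $c^m_k\to\lambda_k^{\eta+b}/\sum_i\lambda_i^{\eta+b}$.
\end{proposition}

\begin{proof}
Let $L=\lceil\log^2(1/a_m)\rceil$. Since $1/m\le a_m\to0$, we have $L\epsilon\to0$, and each of $\theta^{\zeta L}$, $\theta^L/a_m$ and $Le^{-\gamma m}$ is $o(\epsilon)$. A \emph{long run} is a maximal block of at least $L$ equal choices. Long runs occur infinitely often, because $(q[n],C[n])$ is an irreducible recurrent chain.

\emph{Step 1: switches are rare.}
Let $\cE=\{C[-1]\ne C[0]\}$. Summing Lemma \ref{lem:run} over $n<L$, with $u=u_*$, gives
\[
\pb\big(C[-1]\ne C[0]=\dots=C[L-1]\big)\ge\tfrac12u_*^B\,\pb(\cE)-o(\epsilon).
\]
By stationarity, the left side equals $\pb(C[0]=\dots=C[L-1]\ne C[L])$. This is $O(\epsilon)$, by Lemma \ref{lem:run} applied to the whole sample space with $u=1$. So $\pb(\cE)=O(\epsilon)$. The event $\cR_i=\{C[-L]=\dots=C[-1]=i\}$ therefore satisfies
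\[
\pb(\cR_i)=c^m_i+O(L\epsilon)=c^m_i+o(1).
\]

\emph{Step 2: how a long run ends.}
For $j\ne i$, let $\cA_{ij}=\cR_i\cap\{C[0]=j\}$. By \eqref{eq:step},
\[
\E\Big(\ind(\cR_i)\sum_{k\ne i}q_k[0]\Big)\le\lambda_1\theta^L .
\]
So, outside an event of probability $o(\epsilon)$, on $\cR_i$ we have $q[0]\in\cH$ and $q_k[0]\le a_m$ for all $k\ne i$. In that case
\[
p_j^{a_m}(q[0])=\frac{\epsilon}{q_i[0]^\eta+(K-1)\epsilon}\le A\epsilon .
\]
On $\cR_i$ we also have $1-X_i\le U_{-L}\cdots U_{-1}$ at update $0$. Lemma \ref{lem:conc} then gives $\pb(\cR_i,\|q[0]-\lambda_ie_i\|>\delta)\to0$ for each $\delta>0$. Consequently
\begin{equation}\label{eq:Aij}
\pb(\cA_{ij})=\epsilon\big(c^m_i\lambda_i^{-\eta}+o(1)\big),\qquad
\pb\big(\cA_{ij},\|q[0]-\lambda_ie_i\|>\delta\big)=o(\epsilon).
\end{equation}

\emph{Step 3: the next long run.}
Let $O$ be the action of the first long run that starts at an index $\ge0$. We claim that
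\begin{equation}\label{eq:outcome}
\pb(\cA_{ij},O=j)=\pb(\cA_{ij})\phi_{ij}+o(\epsilon),\qquad
\pb(\cA_{ij},O=i)=\pb(\cA_{ij})(1-\phi_{ij})+o(\epsilon).
\end{equation}
On compact sets avoiding the origin, $p^{a_m}$ converges uniformly to the continuous function $p^0$. Iterating \eqref{eq:step} and using \eqref{eq:Aij}, we obtain for each fixed $n_0$ and each $l$,
\[
\pb\big(\cA_{ij},\ C[n_0]=\dots=C[2n_0]=l\big)=\pb(\cA_{ij})\,\phi^{n_0}(l)+o(\epsilon).
\]
Here $\phi^{n_0}(l)$ is the corresponding probability for the chain of Lemma \ref{lem:fix}. As $n_0\to\infty$, $\phi^{n_0}(j)\to\phi_{ij}$ and $\phi^{n_0}(i)\to1-\phi_{ij}$.

Apply Lemma \ref{lem:run} from index $n_0$, with $\cE=\cA_{ij}$ and $u=1$. The probability that $\cA_{ij}$ occurs, and that a run covering $[n_0,2n_0]$ breaks by index $n_0+L$, is at most
\[
A\,\pb(\cA_{ij})\big(L\epsilon+\theta^{\zeta n_0}\big)+o(\epsilon).
\]
If it does not break, it is the run that defines $O$, since $n_0<L$. Letting $m\to\infty$ and then $n_0\to\infty$ proves both parts of \eqref{eq:outcome} with ``$\ge$'' in place of ``$=$''. The two events are disjoint subsets of $\cA_{ij}$, so equality follows.

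\emph{Step 4: balance.}
For $l\ne i$, let $J_{il}$ be the probability that a long run of $i$ ends at index $-1$ and that the next long run is of $l$. By \eqref{eq:Aij} and \eqref{eq:outcome},
\[
J_{il}=\epsilon\big(c^m_i\lambda_i^{-\eta}\phi_{il}+o(1)\big).
\]
In the sequence of long runs, passages out of $i$ alternate with passages into $i$. Their numbers in any window differ by at most one, so stationarity gives $\sum_{l\ne i}J_{il}=\sum_{l\ne i}J_{li}$.

Every limit point of $c^m$ is therefore stationary for the $K$-state chain with rates $\lambda_i^{-\eta}\phi_{il}$. This chain is irreducible. By Lemma \ref{lem:fix}, it is reversible with respect to the weights $\lambda_i^{\eta+b}$.
\end{proof}

\section{The Memory-Abundant Regime}\label{sec:abund}

In this section $b_m\to\infty$. In the first two subsections we assume that $\eta\ge1$ and $1\le\alpha_m\ll m$. We will use the inequality
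\begin{equation}\label{eq:lump}
\sum_{j\ge2}(q_j\vee a)^\eta\le(s+Ka)^\eta,\qquad\eta\ge1,\ a\ge0 .
\end{equation}

\subsection{Updates Slower than Rewards}

\begin{proposition}\label{prop:slow}
If $1\ll b_m\ll m$, then $c^m_1\to1$.
\end{proposition}

\begin{proof}
Take $w$ and $p_*$ from \eqref{eq:w}, with $j=1$ and $i=2$. Since $\eta\ge1$, we have $w\in C^1[0,1]$ and
\[
w(y)\le\lambda_1-(\lambda_1-\lambda_2)(1-y),\qquad p_*(y)\le Ay,\qquad p_1^0(\lambda x)\ge p_*(x_1)\quad(x\in\Delta).
\]
Fix $0<\delta<\rho<1/4$ and a large constant $M\ge1$. In this proof $A$, $\gamma$ and $M$ do not depend on $\delta$ or $\rho$. Choose a continuous function $h:[0,1]\to[\delta,M]$ that equals $M$ within distance $\delta$ of the endpoints and has $\int_0^1h\le5M\delta$. Put
\[
\psi(y)=\Big(\frac{\lambda_1}{w(y)}\Big)^{b_m}\exp\Big(-b_m\int_y^1h\Big).
\]
By \eqref{eq:w}, the identity \eqref{eq:WF} becomes
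\begin{equation}\label{eq:D}
\E[\psi(Y)D]=0,\qquad D=p_1^{a_m}(q)-p_*(Y)+Y(1-Y)h(Y).
\end{equation}

Let $\cG$ be the event that $q\in\cH$ and $p_1^{a_m}(q)\ge p_*(Y)-\delta^2/4$. By Lemma \ref{lem:conc}, $\pb(\cG^c)$ is exponentially small in $m$. On $\cG$ there are three cases.
\begin{enumerate}
\item If $Y\le\delta$, then $D\ge p_1^{a_m}(q)\ge\gamma\epsilon$, provided that $M$ is large.
\item If $\delta<Y\le1-\delta$, then $D\ge\delta^2/4\ge\gamma\epsilon$.
\item If $Y>1-\delta$, then, with $Z$ as in Lemma \ref{lem:conc},
\[
1-p_1^{a_m}(q)\le A(\epsilon+s^\eta)\le A\big(\epsilon+(1-Y)+(Z/m)^\eta\big).
\]
For large $M$, the last term of $D$ absorbs $A(1-Y)$. Thus $D\ge-A(\epsilon+(Z/m)^\eta)$. Moreover $\E(Z/m)^\eta\le Am^{-\eta}\le A\epsilon$, because $\alpha_m\ge1$.
\end{enumerate}
We have $\psi\le e^{Ab_m}$ everywhere, $\psi\le e^{Ab_m\delta}$ on $[1-\delta,1]$, and $\psi\ge e^{b_m(\gamma\rho-5M\delta)}$ on $[0,1-\rho]$. Since $|D|\le A$, Eq.~\eqref{eq:D} yields
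\[
\gamma\,e^{b_m(\gamma\rho-5M\delta)}\,\pb(\cG,\,Y\le1-\rho)\le Ae^{Ab_m\delta}+A\epsilon^{-1}e^{Ab_m}\pb(\cG^c).
\]
The last term tends to zero, because $b_m\ll m$ and $\epsilon\ge m^{-\eta}$. Taking $\delta$ small relative to $\rho$ gives $\pb(Y\le1-\rho)\to0$. Hence $c^m_1=\E Y\to1$.
\end{proof}

\subsection{Updates at Least as Fast as Rewards}

\begin{proposition}\label{prop:fast}
If $b_m\ge\beta_0m$ for some $\beta_0>0$, then $c^m_1\to1$.
\end{proposition}

\emph{Main idea.}
Here the noise in the rewards affects which rare transitions occur, and we do not compute their probabilities. Instead we couple an attempt by the inferior actions to displace action $1$ with a mirror-image attempt by action $1$ to displace them. The second attempt succeeds while the first still has an exponentially unlikely stretch ahead of it.

We need two lemmas, both proved in Appendix \ref{app}. The first concerns the fluid equation
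\begin{equation}\label{eq:ode}
\dot q_k=\lambda_kp^0_k(q)-q_k .
\end{equation}

\begin{lemma}\label{lem:lln}
Fix a compact subset of $\R_+^K\setminus\{0\}$, and fix $T,\delta>0$. There is $\gamma>0$ such that, from any state with $q(0)$ in this set, $q(\cdot)$ stays within $\delta$ of the solution of \eqref{eq:ode} from $q(0)$ throughout $[0,T]$, except with probability $e^{-\gamma m}$.
\end{lemma}

\begin{lemma}\label{lem:push}
There is a constant $A_0$, depending only on $\lambda$, $\eta$ and $\beta_0$, with the following property. Fix $0<\ell\le\sigma\le\lambda_1$. From any state with $q_1\le\lambda_1$ and $s\le\sigma$, the system visits $\{q_1\ge\ell,\ s\le\sigma,\ C=1\}$ within time $\lambda_1+1$ with probability at least $\exp(-A_0m\ell\log(e\sigma/\ell))$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:fast}]
\emph{Step 1: sets and constants.}
Choose $R\in(1,2]$ with $\lambda_2R^{\eta-1}<\lambda_1$. Choose $\rho>0$ with
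\[
\rho<\frac{\lambda_1}{1+2^\eta},\qquad\log\frac{\lambda_K}{5\rho}\ge5A_0+1 .
\]
The number of potential rewards alive at some time in $[0,1]$ is Poisson with mean $2m\sum_k\lambda_k$. So we may fix $M\ge2\lambda_1$ such that
\begin{equation}\label{eq:M}
\pb\Big(\sup_{0\le t\le1}\|q(t)\|>M\Big)\le e^{-(A_0\lambda_1+1)m}.
\end{equation}
Define
\[
\cB=\{q_1\ge\rho,\ s\le q_1\},\qquad\cD=\{q_1\ge\rho,\ s\le Rq_1\},\qquad\cN_\delta=\{\|q-\lambda_1e_1\|\le\delta\}.
\]
A superscript $M$ denotes intersection with $\{\|q\|\le M\}$.

Consider \eqref{eq:ode} in $\cD^M$. There $p_1^0\ge1/(1+2^\eta)$, so $q_1$ strictly increases when $q_1=\rho$. The norm strictly decreases when $\|q\|=M$. If $s=0$, it stays zero, and otherwise
\[
\frac d{dt}\log\frac s{q_1}\le\frac{\lambda_2s^{\eta-1}-\lambda_1q_1^{\eta-1}}{\sum_iq_i^\eta}\le-\gamma .
\]
Thus $\cB^M$ is forward invariant, and at time $1$ the flow maps it into its interior relative to $\R_+^K$. Also, solutions from $\cD^M$ converge uniformly to $\lambda_1e_1$. Lemma \ref{lem:lln}, iterated over unit intervals for the first assertion, gives two facts.
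\begin{itemize}
\item[(F1)] There is $\gamma_1>0$ such that, for every $T$ and from any state in $\cB^M$, the probability that $s>Rq_1$ at some time in $[0,T]$ is at most $(T+1)e^{-\gamma_1m}$.
\item[(F2)] For each $\delta>0$ there are $T_0,\gamma_2>0$ such that $\pb(q(T_0)\notin\cN_\delta)\le e^{-\gamma_2m}$ from any state in $\cD^M$.
\end{itemize}

Put $\sigma_0=(\lambda_1+\lambda_2)/2$. Fix $\delta\le\sigma_0/2$ so small that $q_1\ge\sigma_0$, $q_1>s$ and $q_1>5\rho$ on $\cN_\delta$, and that
\[
\kappa:=2A_0\delta\log\frac{e\lambda_1}{2\delta}<\min\{\rho,\gamma_1\}.
\]
Take $T_0$ and $\gamma_2$ from (F2). Choose an integer $n_*$ with $(n_*-1)\gamma_2\ge A_0\lambda_1+1$, and put $T=n_*T_0$ and $T_1=T+2\lambda_1+2$.

Let $r$ be the infimum, over states with $s\le\sigma_0$, of the probability of visiting $\cB$ within time $T_1$. Such a state is either in $\cB$ or has $q_1\le\lambda_1$. So Lemma \ref{lem:push} with $\ell=\sigma=\lambda_1$ gives
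\begin{equation}\label{eq:r}
r\ge e^{-A_0\lambda_1m}.
\end{equation}

\emph{Step 2: the mirror coupling.}
Let $\tau$ be the exit time from $\cD$. Let $\tau_1$ and $\tau_2$ be the hitting times of $\{\|q\|\le5\rho\}$ and $\{s=q_1\}$. Let $u_i$ be the maximum of $\pb(\tau_i<\tau,\ \tau_i\le T)$ over initial states with $q(0)\in\cN_\delta$. We claim that
\begin{equation}\label{eq:mirror}
u_1\le2r\,e^{(\kappa+5A_0\rho)m},\qquad u_2\le2r\,e^{\kappa m}.
\end{equation}
Start a copy $(q',C')$ outside $\cB$, with $s'\le\sigma_0$. By Lemma \ref{lem:push}, with probability at least $e^{-\kappa m}$ it reaches a state with $q'_1\ge2\delta$, $s'\le\sigma_0$ and $C'=1$ within time $\lambda_1+1$. At that moment, reset the clock and start a copy $(q,C)$ from the state that attains $u_i$.

Set aside $\lfloor\delta m\rfloor$ type 1 rewards of $q'$ as a \emph{reserve}. Their lifespans are independent of $(q,C)$. Let $m\omega(t)$ be the number of them that survive to time $t$. While $t<\tau$ and $\omega(t)\ge4Ka_m$, we maintain two properties.
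\begin{itemize}
\item[(i)] At least one of $C$ and $C'$ equals $1$.
\item[(ii)] Each reward of type $j\ge2$ in either copy is paired with a distinct non-reserve reward of type $1$ in the other copy. In particular, $s'\le q_1$ and $q'_1\ge s+\omega$.
\end{itemize}
Both can be arranged initially, since $s'\le\sigma_0\le q_1$ and $s\le\delta$. Paired rewards expire together. If one copy uses $j\ge2$, the other uses action $1$. As $\lambda_j\le\lambda_1$, each arrival in the former can be paired with a simultaneous arrival in the latter.

The two copies share their update points. In $\cD$ we have $s\le2q_1$ and $Ka_m\le q_1$, so
\[
(s+Ka_m)(s'+Ka_m)\le(s+Ka_m)(q_1+Ka_m)\le q_1(s+4Ka_m)\le q_1q_1' .
\]
By \eqref{eq:lump}, the product of the odds of choosing action $1$ in the two copies is then at least one. Equivalently, $p_1^{a_m}(q)+p_1^{a_m}(q')\ge1$. So the new choices can be coupled to preserve (i). Each copy has the correct transition rates, and after the coupling ends they evolve independently.

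Since $a_m\to0$, the event $\omega(T)\ge4Ka_m$ has probability at least $1/2$. It is independent of $(q,C)$. Hence, with probability at least $u_i/2$, the coupling is in force at a time $\tau_i\le T$.

At $\tau_2$ we have $q'_1\ge s=q_1\ge\max\{\rho,s'\}$, so $q'\in\cB$. At $\tau_1$ we have $s'\le5\rho$. Then either $q'\in\cB$, or Lemma \ref{lem:push} with $\ell=\sigma=5\rho$ takes $q'$ to $\cB$ with probability at least $e^{-5A_0\rho m}$. The total time used is at most $T_1$, and \eqref{eq:mirror} follows.

\emph{Step 3: leaving $\cD$ is much harder than entering $\cB$.}
Start in $\cN_\delta$, and consider the event that $\tau\le T$ and $\|q\|\le M$ up to time $\tau$. Suppose first that the exit is through $s>Rq_1$. The integer $m(q_1-s)$ moves by unit steps, so $\tau_2<\tau$ and $q(\tau_2)\in\cB^M$. By (F1), this case has probability at most $u_2(T+1)e^{-\gamma_1m}$.

Otherwise the exit is through $q_1<\rho$. Then $\|q(\tau)\|\le4\rho$ and $\tau_1<\tau$. While $N=m\|q\|$ is at most $5\rho m$, it rises at rate at least $m\lambda_K$ and falls at rate at most $5\rho m$. So $(5\rho/\lambda_K)^N$ is a supermartingale in this range. From $\lfloor5\rho m\rfloor$, the chance of reaching a value at most $4\rho m$ before exceeding $5\rho m$ is therefore at most $(5\rho/\lambda_K)^{\rho m-1}$. The expected number of such attempts in time $T$ is $O(m)$. This case has probability at most $u_1Am\,e^{-(5A_0+1)\rho m}$.

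By \eqref{eq:mirror} and the choice of $\delta$, we conclude that from any state in $\cN_\delta$,
\begin{equation}\label{eq:exit}
\pb\Big(\tau\le T,\ \sup_{t\le\tau}\|q(t)\|\le M\Big)\le r\,e^{-\gamma m}.
\end{equation}

\emph{Step 4: the steady state.}
Put $H=m/r$ and consider the stationary system. By \eqref{eq:M} and \eqref{eq:r}, $\|q\|\le M$ throughout $[0,H+T_0]$ with probability $1-o(1)$.

Lemma \ref{lem:conc} gives $\pb(s>\sigma_0)\to0$. By Markov's inequality, with probability $1-o(1)$ at least half of the multiples of $T_1$ in $[0,H-T_1]$ are times at which $s\le\sigma_0$. Each such time is followed by a visit to $\cB$ within time $T_1$ with conditional probability at least $r$. So $\cB$ is visited by time $H$, except with probability $o(1)+(1-r)^{H/(3T_1)}=o(1)$. By (F2), the system is in $\cN_\delta$ at time $T_0$ after the first visit, with probability $1-o(1)$.

Restart the clock there. Suppose that the system leaves $\cD$ within time $H$, while $\|q\|\le M$. Then either it was in $\cN_\delta$ at a multiple of $T_0$ at most $T$ before the exit, or it was in $\cD^M\setminus\cN_\delta$ at $n_*$ consecutive multiples of $T_0$. By \eqref{eq:exit}, (F2) and \eqref{eq:r}, this has probability at most
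\[
(H/T_0+1)\big(r\,e^{-\gamma m}+e^{-(A_0\lambda_1+1)m}\big)=o(1).
\]
Thus $\pb(q(H+T_0)\in\cD^M)\to1$ on the original clock. By stationarity and (F2), now applied with arbitrarily small $\delta$, $q\to\lambda_1e_1$ in probability. Eq.~\eqref{eq:ck} gives $c^m_1\to1$.
\end{proof}

\subsection{Positive Exploration and General Lifespans}

\begin{lemma}\label{lem:delay}
Let $a>0$ and $\eta\le1$. Exactly one function $x:\R\to\Delta$ satisfies
\begin{equation}\label{eq:delay}
x(t)=\int_0^\infty\bar F(v)\,p^a(\lambda x(t-v))\,dv,\qquad t\in\R .
\end{equation}
It is the constant described in Item 2 of Theorem \ref{thm:pos}.
\end{lemma}

\begin{proof}
By Brouwer's theorem there is $x^*\in\Delta$ with $x^*=p^a(\lambda x^*)$, and it gives a constant solution. Let $x$ be any solution, and write $w_k(t)=\lambda_kx_k(t)\vee a$.

Suppose that $\eta<1$. We use a contraction argument in Hilbert's projective metric. Put $y_k=x_k/x_k^*$ and $\Theta=\sup_{t,k,l}y_k(t)/y_l(t)$. This is finite because $p^a$ is bounded below on $\lambda\Delta$. At every time, $\min_ky_k\le1\le\max_ky_k$.

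The number $v_k=(w_k/(\lambda_kx^*_k\vee a))^\eta$ lies between $1$ and $y_k^\eta$. Hence $v_k\le\Theta^\eta v_l$ for all $k,l$. The ratio $p^a_k(\lambda x)/x_k^*$ equals $v_k$ times a factor that does not depend on $k$. So \eqref{eq:delay} gives $y_k\le\Theta^\eta y_l$, that is, $\Theta\le\Theta^\eta$. Therefore $\Theta=1$ and $x\equiv x^*$.

Suppose that $\eta=1$. Let $\underline w$ and $\overline w$ be the infimum and supremum of $w_1$, and let $r_k=\sup_tw_k(t)/w_1(t)$. Eq.~\eqref{eq:delay} gives $x_k\le r_kx_1$, so
\[
r_k\le\max\{a/\underline w,\ (\lambda_k/\lambda_1)r_k\}.
\]
For $k\ge2$, this forces $r_k\le a/\underline w$. Using also $w_k\ge a$, we find that at all times
\[
\frac{\underline w}{\underline w+(K-1)a}\le p_1^a(\lambda x)\le\frac{\overline w}{\overline w+(K-1)a}.
\]
By \eqref{eq:delay}, $x_1$ obeys the same bounds. With $w^*=a\vee(\lambda_1-(K-1)a)$, the lower bound gives $\underline w\ge w^*$, and the upper bound gives $\overline w\le w^*$. So $w_1\equiv w^*$, and $w_k\equiv a$ for $k\ge2$. Hence $x_k\equiv a/(w^*+(K-1)a)=\min\{a/\lambda_1,1/K\}$ for $k\ge2$.
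\end{proof}

\begin{proposition}\label{prop:abundpos}
Item 2 of Theorem \ref{thm:pos} holds for general lifespans.
\end{proposition}

\begin{proof}
By \eqref{eq:mart}, for an interval of length $t$,
\[
\E\Big|\int\big[\ind(C(v)=k)-p^{a_m}_k(q(v))\big]dv\Big|\le\frac{1+\sqrt{b_mt}}{b_m}\to0 .
\]
Approximate $\bar F$ in $L^1$ by step functions, and apply Lemma \ref{lem:conc}. This shows that, for each $t$, the process $X(\cdot)$ satisfies \eqref{eq:delay} up to an error that tends to zero in mean.

Since $\bar F$ is monotone and bounded by one, each $X_k(\cdot)$ is $2$-Lipschitz. The laws of $X(\cdot)$ are therefore tight for locally uniform convergence. Any limit satisfies \eqref{eq:delay} almost surely at rational times, and so at all times. Lemma \ref{lem:delay} and \eqref{eq:ck} complete the proof.
\end{proof}

\section{The Memory-Deficient Regime}\label{sec:def}

\begin{proposition}\label{prop:def}
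Item 3 of Theorem \ref{thm:pos} holds for general lifespans.
\end{proposition}

\begin{proof}
With probability $e^{-b_mv}$ there is no update in $[-v,0]$. Hence
\[
\E\|X-e_{C(0)}\|\le2\int_0^\infty\bar F(v)(1-e^{-b_mv})\,dv\to0 .
\]
By \eqref{eq:ck} and Lemma \ref{lem:conc}, each limit point of $c^m$ satisfies $c_k=\sum_ic_i\,p^a_k(\lambda_ie_i)$. For $k\ne i$ we have $p^a_k(\lambda_ie_i)=a^\eta/W_i$, where $W_i=(\lambda_i\vee a)^\eta+(K-1)a^\eta$. This transition matrix is irreducible, and it is reversible with respect to the weights $W_i$.
\end{proof}

\section{Proofs of the Main Results}

Theorem \ref{thm:pos} is the union of Propositions \ref{prop:critpos}, \ref{prop:abundpos} and \ref{prop:def}. All the propositions hold along subsequences of $m$.

\begin{proof}[Proof of Theorem \ref{thm:power}]
Any sequence of update rates has a subsequence along which $b_m$ converges to a finite limit, or $1\ll b_m\ll m$, or $b_m\ge\beta_0m$ for some $\beta_0>0$. Propositions \ref{prop:critzero}, \ref{prop:slow} and \ref{prop:fast} show that the error in \eqref{eq:power} tends to zero in these three cases. Only the first case arises when $m\beta\le B$, and it allows every $\eta>0$. This proves both uniform limits.

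For the last assertion, let $\eta<1$, and let $x^*\in\Delta$ be proportional to $(\lambda_k^{\eta/(1-\eta)})_k$. This vector solves $x=p^a(\lambda x)$ for every small $a>0$. By Item 2 of Theorem \ref{thm:pos} and a diagonal argument, there is a sequence $1\le\alpha_m\ll m$ such that $c^m_1\to x_1^*<1$ when $\beta_m=1$. The ratio in \eqref{eq:power} tends to $1$ for $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The two theorems give $c^m\to c(a,b)$ whenever $\alpha_m\ge1$ and $(a_m,b_m)\to(a,b)\in[0,\infty)\times[0,\infty]$. Let $(a^n,b^n)\to(a,b)$. For each $n$, choose a system with $m_n>m_{n-1}$ whose scaled parameters are within $1/n$ of $(a^n,b^n)$, in a metric on this product space, and whose choice probabilities are within $1/n$ of $c(a^n,b^n)$. These probabilities converge to $c(a,b)$, so $c$ is continuous.

Uniform convergence over bounded $a_m$ follows by compactness. If $a_m\to\infty$, then $c^m_k\to1/K$ by \eqref{eq:ck} and Lemma \ref{lem:conc}, while $c_k(a,b)=1/K$ for $a\ge\lambda_1$.
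\end{proof}

\section{Extensions and Generalizations}

Theorem \ref{thm:pos} confirms, in both extreme regimes, the insensitivity to lifespans that Xu and Yun observed numerically. It is natural to ask whether this extends to all update rates. It does not.

\begin{proposition}
Let $K=2$ and $\eta=1$. Fix $a>0$ small enough, and then $b>0$ small enough. If $(a_m,b_m)\to(a,b)$, the values of $c_1^m$ for exponential and for constant lifespans differ by an amount bounded away from zero.
\end{proposition}

\begin{proof}
Let $G(t)=\int_t^\infty\bar F$, and let $\bar p$ be as in Theorem \ref{thm:pos}. Let $t_1<t_2$ be the ages at time $0$ of the last two update points, and let $I_1,I_2$ indicate that action $1$ was chosen there. Then
\[
\big|X_1-(1-G(t_1))I_1-G(t_1)I_2\big|\le G(t_2).
\]
For both lifespan laws, $\E G(t_2)\le b_m^2\int_0^\infty tG(t)\,dt=O(b^2)$.

The pair $(I_2,I_1)$ is independent of $t_1$, and comes from two consecutive choices of a stationary sequence. So it takes the values $(0,1)$ and $(1,0)$ with a common probability $J$. Put $g(y)=\bar p(y)+\bar p(1-y)-\bar p(0)-\bar p(1)$. By \eqref{eq:ck} and Lemma \ref{lem:conc}, as $m\to\infty$,
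\[
c_1^m=c_1^m\bar p(1)+(1-c^m_1)\bar p(0)+Jb\int_0^\infty e^{-bt}g(G(t))\,dt+O(b^2)+o(1).
\]
As in Proposition \ref{prop:def}, letting $m\to\infty$ and then $b\to0$ sends $J$ to $a/(W_1+W_2)>0$ for both laws.

We have $G(t)=e^{-t}$ for exponential lifespans and $G(t)=(1-t)^+$ for constant ones. To first order in $b$, the difference between the two values of $c_1^m$ is thus a positive multiple of
\[
b\int_0^1g(y)\Big(\frac1y-1\Big)dy .
\]
As $a\to0$, the function $\bar p$ tends to $\lambda_1y/(\lambda_1y+\lambda_2(1-y))$, with bounded Lipschitz constants. This limit is strictly concave, so the limit of $g$ is positive on $(0,1)$. By dominated convergence, the integral is positive for small $a$.
\end{proof}

\section{Discussion}

For the reward matching rule, Corollary \ref{cor:all} identifies the limiting steady state for all $\beta>0$ and $\alpha\ge1$. The description is explicit except when $K\ge3$, $0<a<\lambda_2$ and $0<b<\infty$. In that case the limit is characterized as the mean of the invariant law of the limit chain, but we have no closed form for it.

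For polynomial rules, two cases with $b_m\to\infty$ remain open. One is $\eta>1$ with $a>0$ fixed, where stable states must be compared away from the limit of small exploration. The other is $\eta<1$ with $a_m\to0$, where the answer depends on the relative speed of the two limits. We also give no rates of convergence in $m$.

\appendix

\section{Proofs for Lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:conc}}

The variable $Q_k(0)$ counts the points of $\Pi_k$, with arrival time $t$ and lifespan $\ell$, for which $t\le0<t+\ell$ and $C(t-)=k$. This selection rule is predictable for the filtration of the marked Poisson processes, and the total compensator of the count is $m\lambda_kX_k$. Item 1 follows.

For $\xi\in\R^K$, the exponential martingale of these counts gives
\[
\E\exp\Big(m\sum_k\big[\xi_kq_k-(e^{\xi_k}-1)\lambda_kX_k\big]\Big)=1 .
\]
To justify the infinite past, first restrict to arrivals in $[-T,0]$. Then let $T\to\infty$ by dominated convergence, using that the number of potential rewards alive at time $0$ is Poisson.

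For $|z|\le1$ we have $e^z-1\le z+z^2$. Hence $\E\exp(zm(q_k-\lambda_kX_k))\le e^{z^2m\lambda_1}$, and Chernoff's bound gives Item 2. For Item 3, take $\xi=(0,1,\dots,1)$, note that $(e-1)\sum_{j\ge2}\lambda_jX_j\le2\lambda_2(1-X_1)$, and apply Markov's inequality. \qed

\subsection{Proof of Lemma \ref{lem:WF}}

Put $I=\ind(C=1)$. For exponential lifespans, $\dot Y=I-Y$. Stationarity of $\int_0^Yg$ gives $\E[g(Y)(I-Y)]=0$ for every continuous $g$. Thus $\E(I\mid Y)=Y$, and so $\E((I-Y)^2\mid Y)=Y(1-Y)$. Stationarity of $\psi(Y)(I-Y)$, together with \eqref{eq:mart}, gives
\[
\E\big[\psi'(Y)(I-Y)^2-\psi(Y)(I-Y)+b_m\psi(Y)(p_1^{a_m}(q)-I)\big]=0 .
\]
Substituting the two conditional moments yields \eqref{eq:WF}. \qed

\subsection{Proof of Lemma \ref{lem:run}}

Discard the event that $q[0]$ or $q[n]$ lies outside $\cH$, which has probability at most $Ae^{-\gamma m}$. Let $S_n=\sum_{k\ne C[0]}q_k[n]$. On $\cH$, the denominator in \eqref{eq:rule} is bounded below and $S_n$ is bounded. So the conditional probability that $C[n]\ne C[0]$ is at most $A(\epsilon+S_n^\zeta)$.

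During the run, the rewards counted by $S_n$ receive no arrivals. By \eqref{eq:step},
\[
\E\big(S_n\,\ind(C[0]=\dots=C[n-1])\ \big|\ \cF_0,U_0\big)\le U_0\,\theta^{n-1}S_0 .
\]
Since $S_0\le2\lambda_1$ on $\cH$, Jensen's inequality for $z\mapsto z^\zeta$ gives the bound. For the limit chain with $a=0$, the same argument applies with $q=\lambda x$, which always lies in $\cH$, and with $\epsilon=0$. \qed

\subsection{Proof of Lemma \ref{lem:lln}}

Along \eqref{eq:ode}, the derivative of $\|q\|$ lies between $\lambda_K-\|q\|$ and $\lambda_1-\|q\|$. So the solutions in question stay in a compact set that avoids the origin. Stop the system when it leaves a slightly larger such set. On this set $p^0$ is Lipschitz, since $\eta\ge1$, and $p^{a_m}\to p^0$ uniformly. By \eqref{eq:mart},
\[
q_k(t)+\frac{\lambda_k}{b_m}\ind(C(t)=k)-\int_0^t\big[\lambda_kp_k^{a_m}(q(v))-q_k(v)\big]dv
\]
is a martingale. Because $b_m\ge\beta_0m$, both its jumps and its predictable quadratic variation up to time $T$ are $O(1/m)$.

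A martingale started at zero, with jumps at most $d$ in size and predictable quadratic variation at most $v$, exceeds $z$ with probability at most $\exp(-z^2/(2(v+dz)))$ \citep{vdG}. So our martingale moves by more than any fixed amount with probability at most $e^{-\gamma m}$. The indicator term is $O(1/m)$, and Gronwall's inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:push}}

Consider $n=\lceil\ell m\rceil$ consecutive time slots of length $1/m$, numbered $i=0,\dots,n-1$. Call slot $i$ \emph{good} if all of the following occur in it.
\begin{enumerate}
\item No type 1 reward expires, and no $\Pi_j$ with $j\ge2$ has a point.
\item The first half contains an update point. The process $\Pi_1$ has exactly one point, which is in the second half.
\item The last update before that point has a mark of at most $((i\vee1)/(3\sigma m))^\eta$.
\end{enumerate}
If the earlier slots were good, then during slot $i$ we have $i\le Q_1\le2\lambda_1m+1$ and $s\le\sigma$. By \eqref{eq:lump}, and since $\alpha_m\ge1$,
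\[
p_1^{a_m}(q)\ge\Big(\frac{i\vee1}{(i\vee1)+\sigma m+K\alpha_m}\Big)^\eta\ge\Big(\frac{i\vee1}{3\sigma m}\Big)^\eta .
\]
So a good slot adds a type 1 reward, at a moment when $C=1$.

The first two conditions have conditional probability at least some $\gamma$ that depends only on $\lambda$ and $\beta_0$, and the marks are independent of them. All $n$ slots are therefore good with probability at least
\[
\gamma^n\,\frac{((n-1)!)^\eta}{(3\sigma m)^{\eta n}}\ge\gamma^n\Big(\frac{n}{3e^2\sigma m}\Big)^{\eta n}\ge\exp\big(-A_0m\ell\log(e\sigma/\ell)\big).
\]
At the last of these arrivals, $q_1\ge\ell$, $s\le\sigma$ and $C=1$. The time elapsed is at most $n/m\le\lambda_1+1$. \qed

\end{document}
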